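# Exact solution and re-entrant phase diagram of a model of microtubule growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hryniv and Menshikov proved that the renewal increments of the microtubule model of Antal, Krapivsky, Redner, Mailman and Chakraborty have exponential moments, and deduced that a velocity exists. We compute the joint law of these increments, the velocity, the diffusion coefficient and the large deviation function, for all values of the rates. The formulas involve one function, given by nested square roots that converge with an explicit factorial error bound. We then determine the phase boundary up to a relative error $O(1/\lambda^+)$, uniformly in the detachment rate $\mu$. When both attachment rates equal $\lambda\gg1$, the transition is at $\mu\sim\lambda e^{\lambda}$, rather than at the predicted $e^{\pi^2\lambda/6}$. The phase diagram is also re-entrant: as $\mu$ increases, the microtubule can grow, shrink, grow again and shrink again.

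## 1. Introduction

### 1.1 The model

A state is a pair $(x,w)$. Here $w=\dots w_2w_1w_0$ is a string of monomers $\oplus$ and $\ominus$ containing a finite number $N(w)$ of $\oplus$'s, and $x\in\mathbb Z$ is the position of the *tip* $w_0$. The all-$\ominus$ string is denoted $\varnothing$. Fix $a,b,\mu>0$ and $\nu\ge0$. The transitions are as follows.

- A $\oplus$ attaches to the tip ($x\to x+1$), at rate $a$ if the tip is $\oplus$ and at rate $b$ if it is $\ominus$.
- The tip detaches ($x\to x-1$), at rate $\nu$ if it is $\oplus$ and at rate $\mu$ if it is $\ominus$.
- Each $\oplus$ independently hydrolyses to $\ominus$ at rate $1$.

The model of [1, 3] is the case $\nu=0$, $a=\lambda^+$, $b=\lambda^-$.

Unless stated otherwise, the process $(x_t,w_t)$ starts from $(0,\varnothing)$. Let $\tau$ be the first jump time at which the new string is $\varnothing$, and let $X=x_\tau$. The pair $(X,\tau)$ is the renewal increment of [3].

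### 1.2 Previous results

The main theorem of Hryniv and Menshikov [3, Theorem 1.1] says that $(X,\tau)$ has exponential moments near the origin. Consequently the embedded random walk obeys the classical limit theorems, and $x_t/t\to v=\mathsf EX/\mathsf E\tau$ almost surely. They characterise $v>0$ through finite-strip approximations, and $v<0$ through finiteness of the mean lifetime of a monomer. They also derive a functional equation for the Laplace transform of that lifetime [3, Lemma 1.5].

Hryniv [4] proved that $v$ is analytic in the rates, and strictly monotone in them in a region of the parameter space. Hryniv and Martínez Esteban [5] obtained further results on analyticity and monotonicity, and further criteria for the sign of $v$.

In the physics literature, the phase boundary is described as a graph $\mu=\mu_*$ over the attachment rates [1]. For attachment rate $\lambda\gg1$, the estimate $\mu_*\sim e^{\pi^2\lambda/6}$ was proposed in [2]. Sumedha, Hagan and Chakraborty [6] observed that faster depolymerisation can promote growth. Exact formulas are known for the different model of *vectorial* hydrolysis [7]. For the random hydrolysis considered here, the formulas we know of are limiting cases [1] or mean-field approximations [8].

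### 1.3 Results

Let $T_+$ and $T_-$ be the times until a tip monomer detaches, when its initial state is $\oplus$ and $\ominus$ respectively. These times may be infinite. Put
$$f(s)=\mathsf E[e^{-sT_+};T_+<\infty],\qquad g(s)=\mathsf E[e^{-sT_-};T_-<\infty].$$

All our formulas are expressed through $f$, so we first make $f$ explicit. For $s>0$ and $u\in[0,1]$, set
$$d=s+1+\nu+a(1-u),\quad p=d(s+\mu+b)+b\nu-a\mu,\quad q=\nu(s+\mu+b)+\mu(1-au),$$
$$R_s(u)=\max\Big\{0,\ \frac{p-\sqrt{p^2-4bdq}}{2bd}\Big\}.$$
Write $(s)_n=s(s+1)\cdots(s+n-1)$.

**Proposition 1.** *The map $R_s$ sends $[0,1]$ into itself, and for all $s>0$ and $n\geq 1$,*
$$\big|f(s)-R_s\circ R_{s+1}\circ\dots\circ R_{s+n-1}(0)\big|\le\frac{\big(a(b+\mu+\nu)\big)^n}{(s)_n\,(s+1)_n}.$$

On the rest of its half-plane of convergence, $f$ is determined by analytic continuation. Define
$$k(s)=1+\nu-af(s+1),\qquad D(s)=s+a+k(s),\qquad k_0=k(0),\qquad k_1=k'(0),$$
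$$\psi_+(z)=a(z-1)+\nu(z^{-1}-1),\qquad \psi_-(z)=b(z-1)+\mu(z^{-1}-1),$$
$$\Delta(z,s)=bz\big(s-\psi_+(z)\big)+\big(D(s)-az\big)\big(s-\psi_-(z)\big).$$
Put $v_+=a-\nu$ and $v_-=b-\mu$. For $s>0$, let
$$y_+(s)=\frac1{D(s)},\qquad y_-(s)=\frac{1+a\big(f(s)-f(s+1)\big)}{D(s)\big(s+\mu+b(1-f(s))\big)},\qquad A(s)=ay_+(s)+by_-(s).$$

**Theorem 1 (exact solution).** *The following hold for all $a,b,\mu>0$ and $\nu\ge0$.*

**(i)** *We have $k_0>0$. The stationary probability that the tip is $\oplus$ equals $b/(b+k_0)$, and*
$$v=\frac{b(a-\nu)+k_0(b-\mu)}{b+k_0}.\tag{1}$$

**(ii)** *The variable $(x_t-vt)/\sqrt t$ converges in law to $\mathcal N(0,\sigma^2)$, where*
$$\sigma^2=\frac{b(a+\nu)+k_0(b+\mu)+2(v-v_-)\big(a+k_0-(1+k_1)v\big)}{b+k_0}.\tag{2}$$

**(iii)** *The limit $\Lambda(\theta)=\lim_{t\to\infty}t^{-1}\log\mathsf Ee^{\theta x_t}$ exists and is real-analytic on all of $\mathbb R$. It is the largest real zero of $\Delta(e^\theta,\cdot)$, and this zero is simple. The family $x_t/t$ satisfies the large deviation principle with rate function $\sup_\theta(\theta u-\Lambda(\theta))$. For $z>0$ and $s>\Lambda(\log z)$,*
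$$\int_0^\infty e^{-st}\,\mathsf Ez^{x_t}\,dt=\frac{D(s)+(b-a)z}{\Delta(z,s)}.\tag{3}$$

**(iv)** *For $z>0$ and $s>\max\{0,\Lambda(\log z)\}$,*
$$\mathsf E\big[z^Xe^{-s\tau}\big]=1-\frac{\Delta(z,s)}{(s+b+\mu)H(z,s)},$$
*where $H$ is the absolutely convergent series*
$$H(z,s)=D(s)-az+bzD(s)\sum_{n\ge1}y_-(s+n)\prod_{j=1}^n\frac{-az}{D(s+j-1)\big(1-zA(s+j)\big)}.$$

For the model of [3], formula (1) says that $v$ has the sign of $\lambda^-(1+\lambda^+/k_0)-\mu$. The crudest strip approximation in [3] is the same expression with $k_0$ replaced by $1$.

To describe the phase boundary we need monotonicity with no restriction on the rates.

**Theorem 2.** *At every point of the parameter space, $\partial_av>0$, $\partial_bv>0$ and $\partial_\nu v<0$. There is a real-analytic function $b_c(a,\mu,\nu)>0$ such that $v$ has the sign of $b-b_c$.*

For $\nu=0$ write $b_c(a,\mu)$, and define the Bessel-type series
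$$\beta(a,\mu)=\sum_{n\ge0}\frac{(\mu+n)(-a\mu)^n}{n!\,(a+\mu+1)_n}.$$

**Theorem 3 (phase diagram).** *Let $\nu=0$.*

**(i)** *For all $a,\mu>0$,*
$$\mu e^{-a}<\beta(a,\mu)\le b_c(a,\mu)<\frac{\mu}{1+a},\qquad \Big(1-\frac{204}a\Big)b_c(a,\mu)\le\beta(a,\mu).$$

**(ii)** *For fixed $\mu$, we have $a\,b_c(a,\mu)\to\mu e^{-\mu}$ as $a\to\infty$.*

**(iii)** *Let $a\ge500$ and $ab\ge12$. Then $v>0$ for $\mu<(1-206/a)be^a$, and $v<0$ for $\mu\ge be^a$.*

**(iv)** *Let $a\ge500$ and $0.02\le(1+a)b\le0.36$. At the four increasing values $\mu=0.02,\ 1,\ 10,\ be^a$, the signs of $v$ are $+,-,+,-$.*

By (iii), the transition for $a=b=\lambda$ is at $\mu=(1+O(1/\lambda))\lambda e^\lambda$. This corrects the estimate in [2]. By (iv), there is in general no single critical detachment rate: there can be at least three transitions. We do not determine their exact number, and the numerical constants are not optimised.

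**What is new.** To our knowledge, the formulas of Theorem 1, the error bound of Proposition 1 and the phase diagram of Theorem 3 are new. Theorem 2 overlaps with the monotonicity results of [4, 5], and we claim no priority for the cases covered there. The renewal structure and the functional equation for $f$ are taken from [3]. The main new observation is that the equations for the tip close exactly once covered monomers are accounted for by the single term $af(s+1)$.

## 2. Preliminaries and proof of Proposition 1

Let $L$ be the generator and $N_t=N(w_t)$. We use three basic facts.

**(F1)** The number of jumps of $x$ is dominated by a Poisson process of rate $a+b+\mu+\nu$. Hence $|x_t|$ and $N_t$ have all exponential moments, locally uniformly in $t$. Dynkin's formula therefore applies to functions growing at most exponentially in $|x|+N$.

**(F2)** The process $N_t$ increases at rate at most $\bar\lambda=\max(a,b)$ and decreases at rate at least $N_t$. As in [3, §2], it is dominated by an $M/M/\infty$ queue, whose busy period has an exponential moment [3, Proposition A.1]. So $w_t$ is positive recurrent and $\tau$ has an exponential tail.

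The number $J$ of jumps of $x$ in $[0,\tau]$ also has an exponential tail. Indeed, $\mathsf P(J>j)$ is at most $\mathsf P(\tau>\epsilon j)$ plus the probability that the Poisson process of (F1) exceeds $j$ by time $\epsilon j$, and we may take $\epsilon$ small.

Let $\pi$ be the stationary law of $w_t$, and let $\pi_\pm>0$ be the stationary probabilities of the two tip states. Balancing the flux between consecutive values of $N$ gives
$$\pi(N=j)\le b\bar\lambda^{j-1}/j!,\qquad j\ge1.\tag{4}$$

**(F3)** Give each $\oplus$ its own exponential hydrolysis clock. Until a given tip monomer detaches, its evolution and that of the monomers attached above it do not depend on anything below it. In particular, a $\oplus$ tip that is covered by an attachment is uncovered after an independent copy of $T_+$. Given that time, it is still $\oplus$ with probability $e^{-T_+}$.

**Lemma 1.** *Let $s>0$, and consider a monomer that is a $\oplus$ tip at time $0$. The expected times it spends at the tip in states $\oplus$ and $\ominus$, discounted by $e^{-st}$, are $y_+(s)$ and $y_-(s)$. Moreover,*
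$$g(s)=\frac{\mu}{s+\mu+b(1-f(s))},\qquad D(s)f(s)=\nu+g(s)\big(1+a(f(s)-f(s+1))\big).\tag{5}$$

For $\nu=0$, (5) is equivalent to [3, Lemma 1.5].

*Proof.* Call the two discounted times $Y_\pm$; they are at most $1/s$. A sojourn at the tip has expected discounted length $1/(s+1+\nu+a)$ in state $\oplus$, and $1/(s+\mu+b)$ in state $\ominus$. Counting the starts of sojourns with (F3) gives
$$(s+1+\nu+a)Y_+=1+af(s+1)Y_+,$$
$$(s+\mu+b)Y_-=Y_++a\big(f(s)-f(s+1)\big)Y_++bf(s)Y_-.$$
Thus $Y_\pm=y_\pm(s)$. The same count for a monomer starting in state $\ominus$ gives the formula for $g$. Finally $f=\nu y_++\mu y_-$, which is the second identity. ∎

*Proof of Proposition 1.* Put
$$F_s(\phi,u)=(d\phi-\nu)\big(s+\mu+b(1-\phi)\big)-\mu\big(1+a(\phi-u)\big)=-bd\phi^2+p\phi-q.$$
By (5), $F_s(f(s),f(s+1))=0$. For $u\in[0,1]$, the quadratic $F_s(\cdot,u)$ is concave and
$$F_s(1,u)=s\big(s+\mu+1+a(1-u)\big)\ge s(s+1).$$
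It therefore has one root below $1$ and one above $1$. Hence $R_s([0,1])\subset[0,1)$ and $f(s)=R_s(f(s+1))$.

Suppose the smaller root $\phi$ is nonnegative. By concavity, $\partial_\phi F_s\ge F_s(1,u)/(1-\phi)\ge s(s+1)$ at this root. With $M=s+\mu+b(1-\phi)$ we have $\partial_uF_s=a(\mu-\phi M)$, and
$$0\le\phi M=\frac{\nu M+\mu(1+a(\phi-u))}{d}\le\frac{\nu(s+b)+\mu(\nu+1+a(1-u))}{d}\le\nu+b+\mu.$$
So $R_s$ is Lipschitz on $[0,1]$ with constant $a(b+\mu+\nu)/(s(s+1))$. Iterating proves the bound. ∎

The recursion also gives a short proof of analyticity in the rates (cf. [4, 5]).

**Lemma 2.** *The number $f(1)$ is a real-analytic function of $(a,b,\mu,\nu)$.*

*Proof.* Let the rates range over a bounded complex neighbourhood of a given point. As $n\to\infty$, $F_n(\phi,u)/n^2\to\phi$ uniformly for $|\phi|,|u|\le1$. By Rouché's theorem, for $n\ge n_0$ there is exactly one root $\widetilde R_n(u)$ in the closed unit disc, and it has modulus below $1/8$. This root is holomorphic in $u$ and in the rates.

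Cauchy's estimate gives $|\widetilde R_n'|\le1/4$ on $|u|\le1/2$. Hence $\widetilde R_{n_0}\circ\dots\circ\widetilde R_n(0)$ converges uniformly to a holomorphic function of the rates. For admissible real rates, $f(n)=\widetilde R_n(f(n+1))$, so this limit is $f(n_0)$. Finally, $f(n_0-1),\dots,f(1)$ are obtained successively as simple roots of quadratics with analytic coefficients. ∎

## 3. Proof of Theorem 1

Fix $z=e^\theta$. A hat denotes the Laplace transform in $t$.

### Step 1. Existence of the growth rate

Let $Q(t)=\mathsf E[z^{x_t};w_t=\varnothing]$. Then $Q(t+t')\ge Q(t)Q(t')$ and $Q(t)\ge e^{-(b+\mu)t}$. By Fekete's lemma and (F1), the limit $\Lambda=\lim t^{-1}\log Q(t)$ exists in $[-(b+\mu),\infty)$, and $Q(t)\le e^{\Lambda t}$. We claim that
$$Q(t)\le \mathsf Ez^{x_t}\le\mathsf E\big[z^{x_t}2^{N_t}\big]\le Ce^{\Lambda t}.\tag{6}$$

For $V=z^x2^N$ we have
$$LV\le(C_z-N/2)V,\qquad C_z=2z\max(a,b)+\max(\mu,\nu)/z.$$
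Choose $M$ with $C_z-M/2\le\Lambda-1$. Then $h(t)=\mathsf EV(x_t,w_t)$ satisfies
$$h'(t)\le(\Lambda-1)h(t)+C'\,\mathsf E[z^{x_t};N_t\le M].$$
From any state with $N\le M$, with probability bounded below, $x$ does not move for one unit of time and all the $\oplus$'s hydrolyse. The last expectation is therefore at most a constant times $Q(t+1)\le e^{\Lambda(t+1)}$. Gronwall's inequality gives (6). In particular, $\Lambda(\theta)$ exists and equals $\Lambda$.

Now consider the paths that begin with an attachment and stay in $(0,\varnothing)$ after that monomer detaches. They give
$$\widehat Q(s)\ge \frac{bf(s)}{(s+b+\mu)^2},\qquad s>\Lambda.$$
So $f(s)<\infty$ for $s>\Lambda$. Consequently $k$, $D$ and $\Delta(z,\cdot)$ are holomorphic on the *larger* half-plane $\operatorname{Re}s>\Lambda-1$.

### Step 2. The tip equations close

Let $P_\pm(t)$ be the expectation of $z^{x_t}$ on the event that the tip is $\oplus$, respectively $\ominus$. Let $r(w)$ be the detachment rate of the tip if $w_1=\oplus$, and $0$ otherwise. Put $\rho(t)=\mathsf E[z^{x_t-1}r(w_t)]$. Dynkin's formula gives
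$$P_+'=(az-a-1-\nu)P_++bzP_-+\rho,\qquad (P_++P_-)'=\psi_+P_++\psi_-P_-,$$
with $P_+(0)=0$ and $P_-(0)=1$.

The transform $\widehat\rho(s)$ is the expected sum of $e^{-st}z^{x_t}$ over the times $t$ at which a detachment uncovers a $\oplus$. Each such event corresponds to exactly one earlier attachment onto a $\oplus$ tip, namely the attachment of the departing monomer. The position just before that attachment equals the position just after the detachment. By (F3),
$$\widehat\rho(s)=a\widehat P_+(s)\,\mathsf E[e^{-sT_+}e^{-T_+};T_+<\infty]=af(s+1)\widehat P_+(s).$$
Thus, for $s>\Lambda$,
$$(D(s)-az)\widehat P_+=bz\widehat P_-,\qquad (s-\psi_+)\widehat P_++(s-\psi_-)\widehat P_-=1.$$
These equations give $\Delta\widehat P_+=bz$. Hence $\Delta>0$ for $s>\Lambda$, and
$$\widehat P_+=\frac{bz}{\Delta},\qquad\widehat P_-=\frac{D(s)-az}{\Delta}.\tag{7}$$
Adding the two proves (3).

### Step 3. Proof of (iii)

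Landau's theorem says that the Laplace transform of a nonnegative function is singular at its abscissa of convergence [10, Chapter II, Theorem 5b]. The abscissa for (3) is $\Lambda$, and the numerator and denominator in (3) are holomorphic near $\Lambda$. So $\Delta(z,\Lambda)=0$.

By (6) and (7), $\Delta(z,s)\ge(bz/C)(s-\Lambda)$ for $s>\Lambda$. Hence $\Lambda$ is the largest real zero, and it is simple.

The function $\theta\mapsto\Lambda(\theta)$ is finite and convex, hence continuous. By the implicit function theorem it is real-analytic. The Gärtner–Ellis theorem [9, Theorem 2.3.6] gives the large deviation principle whenever $\Lambda$ is finite and differentiable on $\mathbb R$. This proves (iii).

### Step 4. Proof of (i) and (ii)

Take $z=1$ and let $s\downarrow0$ in (7). Since $s\widehat P_\pm\to\pi_\pm$, we obtain $k_0=b\pi_-/\pi_+>0$. Thus $\pi_+=b/(b+k_0)$.

Decomposing at the successive renewals gives, for $s>-(b+\mu)$,
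$$\widehat Q(s)=\frac1{s+b+\mu}\sum_{n\ge0}\big(\mathsf E[z^Xe^{-s\tau}]\big)^n.\tag{8}$$
The abscissa of convergence of $\widehat Q$ is $\Lambda(\theta)$, and $\Lambda(0)=0$. By (F2) and (8), $\mathsf Ee^{\theta X-\Lambda(\theta)\tau}=1$ for $\theta$ near $0$. Differentiating twice,
$$\Lambda'(0)=\frac{\mathsf EX}{\mathsf E\tau},\qquad\Lambda''(0)=\frac{\mathsf E(X-\Lambda'(0)\tau)^2}{\mathsf E\tau}.$$
These are the constants $v$ and $\sigma^2$ in the renewal–reward law of large numbers and central limit theorem, both of which apply by (F2).

It remains to expand $\Delta(e^\theta,\Lambda(\theta))=0$. Put $d_+=a+\nu$ and $d_-=b+\mu$. Then
$$\Lambda-\psi_\pm=(v-v_\pm)\theta+\tfrac12(\sigma^2-d_\pm)\theta^2+O(\theta^3),$$
$$D(\Lambda)-ae^\theta=k_0+\big((1+k_1)v-a\big)\theta+O(\theta^2).$$
The terms of order $\theta$ give $b(v-v_+)+k_0(v-v_-)=0$, which is (1). The terms of order $\theta^2$ give
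$$\tfrac b2(\sigma^2-d_+)+\tfrac{k_0}2(\sigma^2-d_-)+b(v-v_+)+\big((1+k_1)v-a\big)(v-v_-)=0.$$
Substituting $b(v-v_+)=-k_0(v-v_-)$ gives (2).

### Step 5. Proof of (iv)

Let $s>\max(0,\Lambda)$ and
$$B_n=\int_0^\infty e^{-st}\,\mathsf E\Big[z^{x_t}\binom{N_t}{n};\ \text{the tip is }\ominus\Big]dt.$$
By (6), $\sum_nB_n<\infty$. Inclusion–exclusion therefore gives $\widehat Q(s)=\sum_{n\ge0}(-1)^nB_n$. Also $B_0=\widehat P_-$.

For $n\ge1$, expand $B_n$ as a sum over monomers $m_1,\dots,m_{n+1}$, attached at times $t_1<\dots<t_{n+1}\le t$, subject to three conditions:

- each $m_{j+1}$ is attached before $m_j$ detaches;
- $m_{n+1}$ is a $\ominus$ tip at time $t$;
- the hydrolysis clocks of $m_1,\dots,m_n$ have not rung by time $t$.

The last condition contributes the factor $\prod_{j\le n}e^{-(t-t_j)}$. Conditionally on it, $m_1,\dots,m_n$ behave up to time $t$ as *frozen* monomers, meaning $\oplus$'s that cannot hydrolyse. Combining this factor with $e^{-st}$, the discount rate becomes $s$ on $[0,t_1]$, $s+j$ on $[t_j,t_{j+1}]$, and $s+n$ on $[t_{n+1},t]$.

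By (F3) and the strong Markov property at the attachment times, the sum factorises over these intervals. All terms are nonnegative, so the order of summation does not matter. The factors are as follows.

*The choice of $m_1$* is a sum over all attachments, weighted by $e^{-st_1}z^{x_{t_1}}$. By (7) it contributes
$$z(a\widehat P_++b\widehat P_-)=\frac{bzD(s)}{\Delta(z,s)}.$$

*The passage from $m_j$ to $m_{j+1}$* has discount rate $s+j$. As in Lemma 1, the frozen monomer $m_j$ spends expected discounted time
$$\frac1{s+j+\nu+a(1-f(s+j))}=\frac1{D(s+j-1)}$$
at the tip, and during this time monomers attach to it at rate $a$. By Lemma 1, the expected discounted number of monomers attached directly to a new ordinary monomer is $A(s+j)$. Summing over the height $i\ge1$ of $m_{j+1}$ above $m_j$ gives
$$\frac{a}{D(s+j-1)}\sum_{i\ge1}z^iA(s+j)^{i-1}=\frac{az}{D(s+j-1)(1-zA(s+j))}.$$
The geometric series converges because $B_n<\infty$ and all the other factors are positive.

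*The last interval* contributes $y_-(s+n)$, by Lemma 1.

Multiplying the factors and summing with alternating signs gives $\widehat Q=H/\Delta$. Comparison with (8) proves (iv). ∎

## 4. Proof of Theorem 2

We solve the Poisson equation for the drift explicitly. For the process started from $w$, let $U(w)$ be the expected number of monomers of $w$ that are in state $\oplus$ when they are first at the tip. A $\oplus$ tip of $w$ is counted. Clearly $0\le U\le N$. Let $\mathbf 1_\pm$ be the indicators of the two tip states.

**Lemma 3.** $LU=b\mathbf 1_--k_0\mathbf 1_+$.

*Proof.* The function $U_0=U-\mathbf 1_+$ counts only the covered monomers of $w$. Condition on the first jump $w\to w'$. The conditional expectation of this count is

- $U_0(w')-f(1)$ if the jump covers a $\oplus$, by (F3);
- $U_0(w')+1$ if the jump uncovers a $\oplus$;
- $U_0(w')$ otherwise.

Hence $LU_0=af(1)\mathbf 1_+-r$, with $r$ as in Step 2. Adding $L\mathbf 1_+=b\mathbf 1_--(1+\nu)\mathbf 1_++r$ gives the claim. ∎

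**Lemma 4.** *For every $w$, the difference $\delta(w)=U(w\oplus)-U(w)$ lies in $[0,1]$.*

*Proof.* Let $\ell_1<\dots<\ell_N$ be the depths of the $\oplus$'s of $w$, the tip having depth $0$. The monomers of $w$ reach the tip in order of depth. By (F3), an initial $\oplus$ that first reaches the tip at time $t$ is found in state $\oplus$ with probability $e^{-t}$. The next monomer reaches the tip after a fresh copy of $T_+$ or $T_-$, according to the state in which the current one was found.

Draw these copies successively from two independent i.i.d. sequences, with partial sums $\Sigma^+_j,\Sigma_j^-\in[0,\infty]$. Let $\zeta_i$ be independent uniform variables on $(0,1)$. Then $U(w)=\mathsf EK_N$, where $K_0=0$ and
$$K_i=K_{i-1}+\mathbf 1\Big\{\zeta_i<\exp\big(-\Sigma^+_{K_{i-1}}-\Sigma^-_{\ell_i-K_{i-1}}\big)\Big\}.$$

Suppose that another string $w'$ has $N'\ge N$ and $\ell_i'\le \ell_i$ for all $i\le N$. Use the same random variables for both strings. Then $K_i'\ge K_i$ for $i\le N$, by induction. If $K'_{i-1}>K_{i-1}$, the induction step is immediate. If they are equal, the threshold for $w'$ is at least the threshold for $w$. Hence $U(w')\ge U(w)$.

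For $w'=w\oplus$ we have $\ell_1'=0$ and $\ell_i'=\ell_{i-1}+1\le \ell_i$ for $2\le i\le N$. So $\delta(w)\ge0$.

The comparison also shows that turning $\oplus$'s into $\ominus$'s cannot increase $U$. If the tip of $w\oplus$ detaches, what remains is $w$ with some of its $\oplus$'s hydrolysed. So $U(w\oplus)\le1+U(w)$. ∎

Put $c=(v_+-v_-)/(b+k_0)$. Lemma 3 and (1) give $L(x+cU)=v$. Moreover,
$$1+c=\frac{\mu+1+a(1-f(1))}{b+k_0}>0.$$
By Lemma 4, $1+c\delta(w)\ge\gamma:=\min(1,1+c)>0$ for every $w$.

Let tildes refer to the rates $(\tilde a,\tilde b,\mu,\tilde\nu)$. By (4) and $U\le N$, we have $\tilde\pi(\tilde LU)=0$. Therefore
$$\begin{aligned}\tilde v-v&=\tilde\pi\big((\tilde L-L)(x+cU)\big)\\&=(\tilde a-a)\,\tilde\pi\big(\mathbf 1_+(1+c\delta)\big)+(\tilde b-b)\,\tilde\pi\big(\mathbf 1_-(1+c\delta)\big)-(\tilde\nu-\nu)\sum_w\tilde\pi(w\oplus)\big(1+c\delta(w)\big).\end{aligned}$$
By Theorem 1(i) and Lemma 2, $v$ and $\pi_\pm$ are analytic in the rates. Varying one rate at a time, we obtain
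$$\partial_av\ge\gamma\pi_+,\qquad\partial_bv\ge\gamma\pi_-,\qquad\partial_\nu v\le-\gamma\pi_+.$$

As $b\downarrow0$, (4) gives $\pi_+\to0$, so $v\to-\mu$. On the other hand, the numerator in (1) is $b(a-\nu+k_0)-\mu k_0\ge b-\mu(1+\nu)$, which is positive for large $b$. Thus $v$ has exactly one zero $b_c$ as a function of $b$. It is analytic in the other rates by the implicit function theorem. ∎

## 5. Proof of Theorem 3

Let $\nu=0$ and $\kappa=k_0/(a+k_0)$. By (1),
$$v\text{ has the sign of }\ b-\mu\kappa.\tag{9}$$

### 5.1 A product formula

Let $E_1,E_2,\dots$ be exponential variables of rate $a$, and let $T_1,T_2,\dots$ be copies of $T_-$, all independent. Put
$$S_j=E_1+\dots+E_j+T_1+\dots+T_{j-1},\qquad Y_j=e^{-S_j}.$$
The following identity is an exact counterpart of the deterministic product used in [1, 2] to estimate the probability of a catastrophe.

**Lemma 5.** $\kappa=\mathsf E\prod_{j\ge1}(1-Y_j)$.

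*Proof.* For $n\ge1$, let
$$u_n=\frac a{D(n-1)}=\frac a{n+a(1-f(n))}.$$
Equation (5) reads $D(n)f(n)=g(n)(D(n)-D(n-1))$, that is, $u_nf(n)=g(n)(u_n-u_{n+1})$. Hence
$$(n+a)u_n=a+ag(n)(u_n-u_{n+1}).\tag{10}$$
The difference $e_n$ of two bounded solutions of (10) satisfies $|e_n|\le(a/n)|e_{n+1}|$, so it vanishes. Thus $(u_n)$ is the only bounded solution.

Now let
$$q_n=\mathsf E\sum_{j\ge1}Y_j^n\prod_{i<j}(1-Y_i).$$
Telescoping gives $q_1=1-\mathsf E\prod_j(1-Y_j)$, and $0\le q_n\le q_1$. Separate the term $j=1$ and use $Y_{j+1}=Y_je^{-T_j-E_{j+1}}$ in the others. This gives
$$q_n=\frac a{a+n}\big(1+g(n)(q_n-q_{n+1})\big),$$
which is (10). Hence $q_1=u_1=1-\kappa$. ∎

A $\ominus$ tip monomer detaches when its total time at the tip reaches an exponential variable $\xi$ of rate $\mu$. If it is still present, it is first covered when that time reaches an independent exponential variable $\eta$ of rate $b$. So we may take i.i.d. triples $(T_j,\xi_j,\eta_j)$ such that $T_j\ge\xi_j$, with equality unless $\eta_j<\xi_j$.

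Define $S_j^0$ and $Y_j^0$ by replacing each $T_i$ with $\xi_i$. Put
$$\kappa_0=\mathsf E\prod_{j\ge1}(1-Y_j^0),\qquad \omega=\frac{a\mu}{a+\mu+1}.$$
Then $\kappa_0\le\kappa$, and $\kappa_0$ does not depend on $b$.

**Lemma 6.** *We have $\mu\kappa_0=\beta(a,\mu)$ and*
$$\kappa_0>e^{-a},\qquad\frac{e^{-\mu}}{1+a}\le\kappa_0\le\frac{\mu+1}{a+\mu+1}\,e^{-\omega}.$$
*For fixed $\mu$, $a\kappa_0\to e^{-\mu}$ as $a\to\infty$.*

*Proof.* Define $q_n^0$ as $q_n$ above, with $Y^0$ in place of $Y$. It satisfies (10) with $\mu/(\mu+n)$ in place of $g(n)$, that is,
$$n(a+\mu+n)q_n^0=a(\mu+n)-a\mu\, q_{n+1}^0.$$
Iterating this relation and using $\kappa_0=1-q_1^0$ gives the series for $\beta$.

For a Poisson process $(t_j)$ of rate $\alpha$ on $(0,\infty)$, we have $\mathsf E\prod_j(1-e^{-t_j})=e^{-\alpha}$. Dropping the $\xi$'s from $S_j^0$ therefore gives $\kappa_0>e^{-a}$. Dropping the $E$'s from $S^0_j$ for $j\ge2$ gives $\kappa_0\ge e^{-\mu}/(1+a)$.

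For the limit, write $E_i=E_i'/a$ with $E_i'$ standard exponential. As $a\to\infty$, the factor $a(1-Y_1^0)$ tends to $E_1'$ and is bounded by it. The rest of the product decreases to $\prod_{j\ge1}(1-e^{-\xi_1-\dots-\xi_j})$. Dominated convergence gives $a\kappa_0\to e^{-\mu}$.

For the upper bound, let $\chi(y)=(1-\omega y/\mu)e^{-\omega y}$. Direct computation gives
$$\mathsf E\chi(ye^{-\xi_1})=\int_0^1\mu t^{\mu-1}\chi(yt)\,dt=e^{-\omega y}\tag{11}$$
and
$$a\chi(y)+y\chi'(y)-a(1-y)e^{-\omega y}=\omega^2y^2e^{-\omega y}/\mu\ge0.$$
The latter inequality implies
$$\mathsf E\big[(1-ye^{-E_1})\exp(-\omega ye^{-E_1})\big]\le\int_0^1\frac{d}{dt}\big(t^a\chi(yt)\big)\,dt=\chi(y).\tag{12}$$
By (12) followed by (11), the sequence $e^{-\omega Y_j^0}\prod_{i\le j}(1-Y_i^0)$ is a bounded supermartingale. By (12), its mean at $j=1$ is at most $\chi(1)$. Since $Y_j^0\to0$, we get $\kappa_0\le\chi(1)$, which is the stated bound. ∎

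### 5.2 A uniform comparison

**Lemma 7.** *For all $a,b,\mu>0$, we have $\displaystyle \kappa-\kappa_0\le\frac{204}{a}\cdot\frac b\mu$.*

*Proof.* Take independent uniform variables $\zeta_j$, and let
$$K=\inf\{j:\zeta_j<Y_j\},\qquad K^0=\inf\{j:\zeta_j<Y^0_j\}.$$
Since $Y_j\le Y_j^0$, we have $\kappa-\kappa_0=\mathsf P(K=\infty,\ K^0<\infty)$. On this event, $\eta_j<\xi_j$ for some $j<K^0$. So
$$\kappa-\kappa_0\le\sum_{j\ge1}\mathsf P(\eta_j<\xi_j,\ j<K^0<\infty).\tag{13}$$

Put $\varepsilon=1/a+1/\mu$ and $m=\max\{1,\lfloor1/(4\varepsilon)\rfloor\}$.

*Terms with $j\le m$.* The event $\{K^0>j\}$ is independent of $(\xi_j,\eta_j)$. Hence the $j$th term is at most $(b/\mu)\mathsf P(K^0>j)$.

*Terms with $j>m$.* Let $\varrho=\mathsf Ee^{-\xi_1-E_1}$, so that $\varrho/(1-\varrho)=\omega$. We have
$$\mathsf E[e^{-\xi_j};\eta_j<\xi_j]=\frac{b}{\mu+1+b}\,\mathsf Ee^{-\xi_j}\le\frac b\mu\,\mathsf Ee^{-\xi_j}.$$
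If $K^0=l>j$, then $K^0>m$ and $\zeta_l<e^{-(S^0_l-S^0_m)}$. By independence, the $j$th term of (13) is at most $(b/\mu)\mathsf P(K^0>m)\sum_{l>j}\varrho^{\,l-m}$.

Summing both kinds of terms gives
$$\kappa-\kappa_0\le\frac b\mu\Big(\sum_{j\le m}\mathsf P(K^0>j)+\omega^2\,\mathsf P(K^0>m)\Big).\tag{14}$$

A sum of $j$ standard exponentials has $j$th moment $(j)_j\le(2j)^j$. Hence $\|S_j^0\|_j\le2j\varepsilon$ by Minkowski's inequality. Also $\|E_1\|_j\le j/a$. Using $1-e^{-t}\le t$ and Hölder's inequality, for $j\le m$ we get
$$\mathsf P(K^0>j)\le\mathsf E\big[E_1(S_j^0)^{j-1}\big]\le\frac ja(2j\varepsilon)^{j-1}\le\frac ja\,2^{1-j}.$$
Finally, $\omega\le1/\varepsilon\le4(m+1)$. The bracket in (14) is therefore at most
$$\frac1a\Big(4+16\max_{m\ge1}m(m+1)^22^{1-m}\Big)=\frac{204}a,$$
since the maximum equals $25/2$ and is attained at $m=4$. ∎

### 5.3 Conclusion

**(i)** By (9), $b_c=\mu\kappa$, with $\kappa$ evaluated at $b=b_c$. Lemma 5 gives $\kappa<\mathsf E(1-Y_1)=1/(1+a)$. Lemmas 6 and 7 give
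$$\mu e^{-a}<\beta\le b_c\le\beta+\frac{204}a\,b_c.$$

**(ii)** This follows from (i) and the limit in Lemma 6.

**(iii)** If $\mu\ge be^a$, then $b<b_c$ by (i), so $v<0$.

For $a\ge500$, part (i) and Lemma 6 give
$$b_c\le\frac{1}{1-204/a}\cdot\frac{\mu(\mu+1)}{a+\mu+1}\,e^{-\omega}\le\frac{2\mu(\mu+1)}{1+a}\,e^{-\omega}.\tag{15}$$
Suppose $v\le0$, so that $b\le b_c$. Then $12\le ab\le2\mu(\mu+1)e^{-\omega}$. Note that $\omega\ge\min(a,\mu)/3$.

If $\mu\le a$, then $2\mu(\mu+1)e^{-\omega}\le2(36e^{-2}+3e^{-1})<12$, a contradiction. If $a\le\mu\le a^3$, the same quantity is at most $4a^6e^{-a/3}<1$, again a contradiction.

Hence $\mu>a^3$, and so $a-\omega=a(a+1)/(a+\mu+1)\le2/a$. The first inequality in (15) now gives
$$\mu\ge(1-204/a)\,e^{-2/a}\,be^a\ge(1-206/a)\,be^a.$$

**(iv)** Part (i), Lemma 6 and (15) give
$$(1+a)\,b_c(a,0.02)<0.02,\qquad (1+a)\,b_c(a,1)\ge e^{-1}>0.36,$$
$$(1+a)\,b_c(a,10)\le220\,e^{-9.7}<0.02.$$
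In the last bound we used $\omega=10a/(a+11)>9.7$. Finally, $be^a>10$, and $b_c(a,be^a)>b$ by (i). Since $v$ has the sign of $b-b_c$, the four signs are $+,-,+,-$. ∎
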